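\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Si}{\Sigma}
\newcommand{\gb}{\overline{g}}
\newcommand{\hb}{\overline{h}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[First Variation of Willmore Energies via Residues]
{First Variation of Higher-Dimensional Willmore Energies via Residues}
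\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Graham and
Reichert that the gradient of the higher-dimensional Willmore energy is the
negative of the obstruction to smoothness of the associated minimal
submanifold of a Poincar\'e-Einstein space.  The energy is written as the
residue of the area density of a smooth approximate solution.  In the first
variation of this density, the divergence term has no residue, and the mean
curvature term has a simple pole whose coefficient is the obstruction.  The
argument uses neither logarithmic expansions nor the geometry of a cutoff
boundary, and the Einstein condition is not needed.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}\label{intro}

The Willmore energy of a surface is the first in a sequence of conformally
invariant functionals, one for each even dimension $k$, on compact immersed
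submanifolds $\Si^k$ of a Riemannian manifold $(M^n,g)$.  These functionals
come from the area renormalization of Graham and Witten \cite{GW}.  One
places $M$ at infinity in a Poincar\'e-Einstein space with metric
$g_+=r^{-2}(dr^2+g_r)$, and extends $\Si$ to a submanifold $Y^{k+1}$ that
is as nearly minimal as possible.  The energy $\cE$ is the coefficient of
$\log\frac1\ep$ in the area of the part of $Y$ where $r>\ep$.  If $Y$ is
required to be smooth up to $r=0$, the best that can be achieved for its
mean curvature is
\[
H_Y=r^{k+2}\cH+O(r^{k+3}),
\]
where $\cH$ is a normal vector field on $\Si$, called the obstruction
field.  Graham and Reichert \cite[Theorem 4.3]{GR} proved that for every
variation $F_t$ of $\Si$,
\begin{equation}\label{main}
\dot{\cE}=-\int_\Si\langle\dot F,\cH\rangle_g\,da_\Si .
\end{equation}
Thus $\cH=0$ is the higher-dimensional Willmore equation.  Our purpose is to
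give a simpler proof of \eqref{main}.

The proof in \cite{GR} first removes the obstruction by adding a term in
$r^{k+2}\log r$ to the parametrization of $Y$.  The interior integral in
the first variation of the area of $\{r>\ep\}$ is then bounded, and $\cH$
has to be recovered from the boundary integral over $\{r=\ep\}$.  This takes
a lemma on the expansion of the variation field, formulas for the conormal
and area density of the cutoff, and a determination of the order at which a
logarithm first enters each factor.  The same strategy underlies the
analogous theorems for total $Q$-curvature (\cite{GH}; see also \cite{HSS})
and for conformal-harmonic maps (\cite{B}).

We leave the obstruction in place.  All the densities that occur then have
Laurent expansions in $r$, and $\cE$ is the residue of $da_Y$ at $r=0$.  In
the classical formula
\[
(da_Y)\,\dot{}=\big(\dv T-\langle H_Y,\dot\Phi\rangle_{g_+}\big)\,da_Y ,
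\]
the first term has no residue because it is a divergence.  The second has
order $r^{-2}\cdot r^{k+2}\cdot r^{-k-1}=r^{-1}$, so its residue is its
leading coefficient, which is the right-hand side of \eqref{main}.  Apart
from the construction of $Y$, this is the entire argument.  It applies to
any smooth family $g_r$, in any dimension and codimension.

The closest precedent for this method is due to Gover and Waldron
\cite{GoW}.  They reproved Graham's theorem \cite{Gr} on the volume anomaly
of singular Yamabe metrics by working with a smooth approximate solution and
discarding the terms that contribute only Laurent series.  The idea of
keeping the solution smooth should be credited to them.  Their argument runs
through a distributional calculus and identities for the Laplace-Robin
operator; for minimal submanifolds the first variation of area is enough.
In related work, Marx-Kuo \cite{M} uses Riesz regularization to vary the
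constant term of the area expansion, and Takeuchi \cite{T} takes
\eqref{main} as the starting point for the second variation of $\cE$.

In \S\ref{notation} we fix notation and recall the two textbook formulas on
which the proof rests.  In \S\ref{formulation} we construct $Y$ and $\cH$,
so that nothing need be quoted from \cite{GW} or \cite{GR}.  The induction
is the one used there, but we apply it to the mean curvature vector itself.
This avoids writing out the minimal submanifold equation for a graph and
relating it to $H_Y$.  In \S\ref{energysection} we prove \eqref{main}.  As a
by-product, \S\ref{formulas} shows that about half of the expansion of $Y$
suffices to compute $\cE$, and recovers the four-dimensional Euclidean
energy in a few lines.

\section{Notation and Conventions}\label{notation}

Let $\Xb=M\times[0,\ep_0)_r$, let $g_r$ be a smooth family of metrics on $M$
with $g_0=g$, and put
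\[
\gb=dr^2+g_r,\qquad g_+=r^{-2}\gb .
\]
``Smooth'' always means smooth up to $r=0$, and $O(\cdot)$ for vectors
refers to $\gb$.  In \cite{GR}, $g_+$ is a Poincar\'e metric, that is,
$\Ric(g_+)+ng_+=O(r^{n-2})$.  In that case $g_r$ is even in $r$ and
determined by $g$, modulo $O(r^n)$ (\cite{FG}).  We make this assumption
only where stated.

Let $f:\Si^k\to M$ be an immersion of a compact manifold without boundary,
$1\le k<n$.  Its $g$-normal bundle is $N\Si$, its area density is $da_\Si$,
and its second fundamental form is $L$.  Mean curvature vectors are traces
of second fundamental forms; that of $\Si$ is $H=\tr L$.  Set
$Y=\Si\times[0,\ep_0)$.  An \emph{extension} of $f$ is a smooth map
\[
\Phi:Y\to\Xb,\qquad \Phi(p,r)=(\phi(p,r),r),\qquad \phi(p,0)=f(p).
\]
It is an immersion once $\ep_0$ is small, and we shrink $\ep_0$ freely.  We
write $H_Y$ and $da_Y$ for its mean curvature vector and area density with
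respect to $g_+$, and $\hb=\Phi^*\gb$.  The orthogonal projection onto its
normal bundle is denoted by $\pi$.  This projection is the same for $g_+$
and $\gb$, so it is smooth.

We use two standard facts.  First, when a metric is multiplied by
$e^{2\omega}$, the mean curvature $\overline H$ of a $(k+1)$-dimensional
submanifold becomes
$e^{-2\omega}(\overline H-(k+1)\pi\operatorname{grad}\omega)$.  With
$\omega=-\log r$ this gives
\begin{equation}\label{conf}
H_Y=r^2\,\overline H+(k+1)\,r\,\pi\pa_r ,
\end{equation}
where $\overline H$ is the mean curvature of $\Phi$ for $\gb$.  Second, if
$\Phi_t$ is a family of immersions and a dot denotes $\pa_t$, then pointwise
in $r>0$,
\begin{equation}\label{firstvar}
(da_Y)\,\dot{}=\big(\dv T-\langle H_Y,\dot\Phi\rangle_{g_+}\big)\,da_Y ,
\qquad \Phi_*T=\dot\Phi-\pi\dot\Phi .
\end{equation}
Here $T$ is a vector field on $Y$ and $\dv$ is taken with respect to $da_Y$.

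\section{Formal Asymptotics}\label{formulation}

Following \cite{GR}, we associate to a family $U=U_r$ of sections of $N\Si$
with $U_0=0$ the extension given by
\begin{equation}\label{graph}
\phi(p,r)=\exp_{f(p)}U_r(p),
\end{equation}
and we write $H_Y(U)$ for its mean curvature.  Only part (1) of the next
theorem is needed to prove \eqref{main}.  Parts (2) and (3) are included so
as to recover all of \cite[Theorem 3.1]{GR}.

\begin{theorem}\label{U}
\begin{enumerate}
\item The equation $H_Y(U)=O(r^{k+2})$ has a smooth solution $U$, which can
be chosen to depend smoothly on $t$ if $f$ does.  Any smooth solution is
$O(r^2)$, and any two agree modulo $O(r^{k+2})$.  The limit
\[
\cH=r^{-k-2}H_Y(U)\big|_{r=0}
\]
is a section of $N\Si$ and is the same for all smooth solutions.
\item For any smooth solution $U$,
\[
H_Y\big(U-(k+2)^{-1}\cH\,r^{k+2}\log r\big)=O(r^{k+3}|\log r|).
\]
\item If $g_r$ is even modulo $O(r^{k+1})$, as it is for a Poincar\'e
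metric, then $U$ is even modulo $O(r^{k+2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose any local coordinates $x^\al$ on $\Si$ and any on $M$, and let $a,b$
index the coordinates $(x^\al,r)$ on $Y$.  Then
$\overline H=\pi(\hb^{ab}\phi_{,ab}+B)$, where
$B=\hb^{ab}\,\overline\Gamma(\Phi_{,a},\Phi_{,b})$ and $\overline\Gamma$
denotes the Christoffel symbols of $\gb$.  Since
$\Phi_{,r}=\phi_{,r}+\pa_r$ is tangent to $Y$, we have
$\pi\pa_r=-\pi\phi_{,r}$.  So \eqref{conf} reads
\begin{equation}\label{H}
H_Y=r^2\,\pi\big(\hb^{ab}\phi_{,ab}+B\big)-(k+1)\,r\,\pi\phi_{,r}.
\end{equation}
The coefficients $\pi$, $\hb^{ab}$, $B$ are smooth functions of $r$, $\phi$
and the first derivatives of $\phi$.

At $r=0$, the vector $\phi_{,r}=\pa_rU$ lies in $N\Si$.  It has no $\pa_r$
component, so it is tangent to $Y$ only if it is tangent to $\Si$, that is,
only if it vanishes.  By \eqref{H}, therefore, $H_Y(U)=O(r^2)$ if and only
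if $U=O(r^2)$.  We consider only such $U$ from now on.  For them,
$\phi_{,r}=O(r)$, and at $r=0$ we have $\hb^{rr}=1$ and the normal space of
$Y$ is $N\Si$.

Let $w_r$ be a smooth family of sections of $N\Si$.  The differential of
$\exp$ at the origin is the identity, so replacing $U$ by $U+sw$ changes
$\phi$ by $s\,G(x,r,s)$, with $G$ smooth and $G(x,0,0)=w_0$.  Take $s=r^m$
with $m\ge2$.  Then $\pi$, $\hb^{ab}$, $B$, and all the $\phi_{,ab}$ except
$\phi_{,rr}$, change by $O(r^{m-1})$.  As $\phi_{,r}=O(r)$, these changes
contribute $O(r^{m+1})$ to \eqref{H}.  The changes in $\phi_{,rr}$ and
$\phi_{,r}$ contribute $(r^2s''-(k+1)rs')\,w_0+O(r^{m+1})$.  Hence, in
coordinates,
\begin{equation}\label{indicial}
H_Y(U+r^mw)=H_Y(U)+m(m-k-2)\,r^mw_0+O(r^{m+1}).
\end{equation}

Now start from $U=0$, for which $H_Y=O(r^2)$.  If $H_Y(U)=O(r^m)$, then
$r^{-m}H_Y(U)|_{r=0}$ is normal to $Y$, and so is a section of $N\Si$.  When
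$2\le m\le k+1$, adding to $U$ the term $U_{(m)}r^m$ with
\begin{equation}\label{recursion}
U_{(m)}=\frac{r^{-m}H_Y(U)|_{r=0}}{m(k+2-m)}
\end{equation}
makes $H_Y=O(r^{m+1})$, by \eqref{indicial}.  This yields a solution
polynomial in $r$.  By induction from \eqref{recursion}, its coefficients
are smooth in $t$ if $f$ is.  For the same range of $m$, \eqref{indicial}
shows that two solutions which agree modulo $O(r^m)$ agree modulo
$O(r^{m+1})$.  For $m=k+2$ it shows that they have the same $\cH$.  This
proves (1).

For (2), take $s=r^{k+2}\log r$ instead.  The error terms above, with
$m=k+2$, acquire a factor $|\log r|$, and $r^2s''-(k+1)rs'=(k+2)r^{k+2}$.
So $w=-(k+2)^{-1}\cH$ cancels the leading term of $H_Y(U)$.

For (3), replace $g_r$ by its Taylor polynomial of degree $k$.  This changes
$\pi$, $\hb^{ab}$, $B$ by $O(r^k)$, hence \eqref{H} by $O(r^{k+2})$, so the
solutions are unchanged.  Now $r\mapsto-r$ is an isometry of $g_+$.  Thus if
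$U_r$ is the polynomial solution, $U_{-r}$ is a solution too, and uniqueness
gives (3).
\end{proof}

\section{Energy}\label{energysection}

Consider a density $\mu=r^{-N}b\,da_\Si\,dr$ on $Y\cap\{r>0\}$, where $N$ is
an integer and $b$ is smooth.  Define $\Res\mu$ to be the coefficient of
$r^{-1}$ in the Laurent expansion of $r^{-N}\int_\Si b(\cdot,r)\,da_\Si$ at
$r=0$.  Integrating in $r$ shows that $\Res\mu$ is the coefficient of
$\log\frac1\ep$ in $\int_{\{r>\ep\}}\mu$ as $\ep\to0$.  Since $\Res\mu$ is
the integral over $\Si$ of a single Taylor coefficient of $b$, it commutes
with differentiation in a parameter on which $b$ depends smoothly.

For any extension we have
\[
da_Y=r^{-k-1}a\,da_\Si\,dr ,
\]
where $a$ is the smooth function such that $a\,da_\Si\,dr$ is the area
density of $\hb$.  The energy of $f$ is
\[
\cE=\Res\,da_Y,
\]
computed for a smooth solution $U$ from Theorem~\ref{U}.  For such $U$ we
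have $a=1$ at $r=0$.  Since $a$ depends smoothly on $\phi$ and its first
derivatives, changing $U$ by a smooth $O(r^{k+2})$ term, or by the
logarithmic term of Theorem~\ref{U}(2), changes $a$ by
$O(r^{k+1}|\log r|)$.  The resulting change in $da_Y$ is integrable.  So
$\cE$ does not depend on the choice of $U$, and it is the energy defined in
\cite{GW} and \cite{GR}.

\begin{theorem}\label{variation}
Let $F_t:\Si\to M$ be a smooth family of immersions with $F_0=f$, and let
$\cE_t$ be the energy of $F_t$.  Then at $t=0$,
\[
\dot{\cE}=-\int_\Si\langle\dot F,\cH\rangle_g\,da_\Si .
\]
\end{theorem}

The theorem is a special case of the following identity, in which no
minimality is assumed.

\begin{lemma}\label{residue}
If $\Phi_t$ is any smooth family of extensions of the $F_t$, then
\[
(\Res\,da_Y)\,\dot{}=-\Res\big(\langle H_Y,\dot\Phi\rangle_{g_+}\,da_Y\big).
\]
\end{lemma}

\begin{proof}
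By \eqref{firstvar}, it suffices to show that $\Res(\dv T\,da_Y)=0$.  The
vector field $T$ is smooth because $\dot\Phi$ and $\pi$ are.  Write
$T=T'+\tau\pa_r$ with $T'$ tangent to the slices $\Si\times\{r\}$, and put
$\varphi=r^{-k-1}a$.  Then
\[
\dv T\,da_Y=\big(\dv_\Si(\varphi T')+\pa_r(\varphi\tau)\big)\,da_\Si\,dr .
\]
The first term integrates to zero over $\Si$ for each $r$.  The second has
no $r^{-1}$ term, being the derivative of a Laurent expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{variation}]
Let $\Phi_t$ be the extensions of $F_t$ given by Theorem~\ref{U}(1), chosen
smooth in $t$.  At $t=0$ we have $H_Y=r^{k+2}(\cH+O(r))$, while
$\dot\Phi=\dot F$ and $a=1$ on $\{r=0\}$.  Therefore
\[
\langle H_Y,\dot\Phi\rangle_{g_+}\,da_Y
=r^{-k-3}\langle H_Y,\dot\Phi\rangle_{\gb}\,a\,da_\Si\,dr
=\Big(\frac{\langle\cH,\dot F\rangle_g}{r}+O(1)\Big)\,da_\Si\,dr .
\]
The residue of this density is $\int_\Si\langle\cH,\dot F\rangle_g\,da_\Si$,
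and Lemma~\ref{residue} finishes the proof.
\end{proof}

\begin{remark}
Taking $g_+$ to be a Poincar\'e metric and $k$ even gives
\cite[Theorem 4.3]{GR}.  In that case $\cE$ is unchanged when $g$ is
replaced by $\Omega^2g$ (\cite[Proposition 2.1]{GW}).  The pairing
$\langle\cdot,\cdot\rangle_g\,da_\Si$ is multiplied by $\Omega^{k+2}$ and
$\dot F$ is arbitrary, so Theorem~\ref{variation} also recovers the law
$\widehat{\cH}=\Omega^{-k-2}\cH$ of \cite{GR}.
\end{remark}

\section{Derivation of Formulas}\label{formulas}

It is a familiar principle that an error in a stationary point affects the
stationary value only quadratically.  Lemma~\ref{residue} gives the
following version of it for $\cE$.

\begin{proposition}\label{half}
Let $U$ be a smooth solution from Theorem~\ref{U}, and let $U'$ be smooth
with $U'-U=O(r^m)$, where $(k+3)/2\le m\le k+2$.  Then $\cE=\Res\,da_Y$ also
for the extension defined by $U'$.
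\end{proposition}

\begin{proof}
Along the family $U+t(U'-U)$, $0\le t\le1$, we have $\dot\Phi=O(r^m)$, and
$H_Y=O(r^m)$ by \eqref{indicial}.  So
$\langle H_Y,\dot\Phi\rangle_{g_+}da_Y=O(r^{2m-k-3})\,da_\Si\,dr$ has no
pole.  By Lemma~\ref{residue}, $\Res\,da_Y$ is constant in $t$.
\end{proof}

For $k=4$ we may take $m=4$.  This explains the observation in \cite{GR}
that $U_{(4)}$ drops out of the four-dimensional energy.

Suppose finally that $k=4$, $M=\R^n$, and $g_r=g$ is Euclidean.  Then
$H_Y(0)=r^2H$, so \eqref{recursion} gives $U_{(2)}=H/8$, and $U_{(3)}=0$ by
Theorem~\ref{U}(3).  Thus $\cE$ can be computed from $\phi=f+r^2w$ with
$w=H/8$.  Let $S$ be the symmetric endomorphism of $T\Si$ corresponding to
$L^tw=\langle L,w\rangle$, so that $\tr S=8|w|^2$, and let $\na$ be the
normal connection.  From
\[
\phi_{,\al}=(1-r^2S)\pa_\al+r^2\na_\al w,\qquad \phi_{,r}=2rw,
\]
we find $\hb_{\al r}=O(r^3)$ and
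\[
a=\det(1-r^2S)\,\big(1+\tfrac12r^4|\na w|^2\big)
\big(1+4r^2|w|^2\big)^{1/2}+O(r^6).
\]
The coefficient of $r^4$ is
\[
\tfrac12(\tr S)^2-\tfrac12|S|^2+\tfrac12|\na w|^2-2|w|^2\tr S-2|w|^4
=\tfrac12|\na w|^2-\tfrac12|L^tw|^2+14|w|^4 .
\]
Substituting $w=H/8$ gives the formula of \cite{GR} and \cite{Z}:
\[
\cE=\frac1{128}\int_\Si\Big(|\na H|^2-|L^tH|^2+\frac7{16}|H|^4\Big)\,da_\Si .
\]

\end{document}
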